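\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Cc{C_c^{\infty}}
\def\rd{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Unit}{\mathrm{Irr}_{\mathrm{unit}}(G)}
\newcommand{\Xs}{X_{\mathrm{sing}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
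\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{An effective and uniform Sauvageot density principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an effective Sauvageot density principle for products of reductive groups over local fields of any characteristic. A function on the unitary dual is squeezed between the Fourier transforms of two test functions supported in a ball of radius $O(R)$, and the gap is bounded pointwise by its oscillation at scale $1/R$. The constants do not depend on the function or on the location of its support. For sets defined by conditions on tempered inducing data, we find the exact order of the smallest possible error.
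\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive group over a product of local fields of characteristic $0$, with Plancherel measure $\mu$. Let $\phi$ be a real Riemann integrable function on its tempered dual, extended by zero. The density principle of Sauvageot \cite{Sau97} provides $h^{\pm}\in\Cc(G)$ such that
\[
\widehat{h^-}\le\phi\le\widehat{h^+}\quad\text{on the whole unitary dual}
\]
and the error $h^+(1)-h^-(1)$ is arbitrarily small. Nelson and Venkatesh \cite{NV21} noticed a gap in the proof, and Takanashi \cite{Tak25} repaired it. The proof rests on the Stone--Weierstrass theorem. It does not control the support or the size of $h^\pm$, so the equidistribution theorems deduced from it come without a rate.

In this paper we prove a quantitative principle, in every characteristic. Our main result is Theorem~\ref{thm:main}. It gives $h^\pm$ supported in a ball of radius $CR$ such that, at each tempered parameter $x$, the difference $\widehat{h^+}-\widehat{h^-}$ is at most a constant times the oscillation of $\phi$ near $x$ at scale $1/R$. The constants are independent of $\phi$, and hence of the infinitesimal characters, $K$-types and depths involved. Letting $R\to\infty$ recovers the theorem of Sauvageot and Takanashi and extends it to positive characteristic. For piecewise Lipschitz $\phi$ the error is $O(1/R)$. The bound is optimal in a strong sense. Let $\phi$ be the characteristic function of the set of tempered representations with inducing data in a bounded Borel set. If its boundary, suitably defined, is not empty, then the smallest error attainable with support in the ball of radius $R$ is
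\[
\asymp\ \mu(\text{the $1/R$-neighborhood of the boundary}),
\]
see Theorem~\ref{thm:sharp}. In this two-sided estimate the constants depend on a compact set containing the data.

For $G=\R$, such results belong to the theory of Beurling and Selberg \cite{Vaa85}. For reductive groups, the two-sided quantitative results known to us concern special groups or special parts of the dual. Duistermaat, Kolk and Varadarajan \cite{DKV79} treat the spherical dual of a real group, and Murty and Sinha \cite{MS09} the tempered unramified dual of $\mathrm{PGL}_2(\mathbb{Q}_p)$. The closest work is that of Brumley and Mili\'cevi\'c \cite{BM}, who treat the archimedean dual of $\mathrm{GL}_n$. Analogues for conjugacy classes in compact groups are in \cite{Ros25,ElK26}. Majorants for non-tempered sets go back to \cite{DW78,SX91}; see \cite{GK,Lut26} for recent work. Those papers aim at the best exponent in the decay of the non-tempered spectrum, which we do not attempt.

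As in \cite{Del86,Sau97,Tak25}, we prescribe traces on standard modules and then correct the lower terms in the expansion of an irreducible representation. The new difficulty is that a function localized at scale $1/R$ is exponentially large on non-tempered representations. Following an idea used in \cite{DKV79,BM}, we dominate it by non-negative functions that grow even faster away from the tempered locus (Lemma~\ref{lem:bump}). Each correction multiplies the exponential type by a constant, so we must show that boundedly many corrections suffice (Lemma~\ref{lem:chain}). We also need a trace Paley--Wiener theorem whose support bound does not depend on the depth (Theorem~\ref{thm:PW}).

The last section contains two applications: a rate of convergence in limit multiplicity problems, and a Weyl law with remainder that counts the whole spectrum of a compact quotient, with no restriction on $K$-types.

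\subsection{Notation and assumptions}

Throughout, $G=\prod_vG_v$ is a finite product, and $G_v$ is the group of points of a connected reductive group over a local field of any characteristic. By restriction of scalars, we merge the archimedean factors into one real group $G_\infty$. We fix a Haar measure on $G$.

\begin{itemize}
\item For a Levi subgroup $M=\prod M_v$, we have the split center $A_M$, the Weyl group $W(G,M)$ and the usual map $H_M\colon M\to\fa_M=\bigoplus\fa_{M_v}$. We put $\sigma_\lambda=\sigma\otimes e^{\pair{\lambda,H_M}}$ for $\lambda\in\fa^*_{M,\C}$. Normalized induction on Grothendieck groups is denoted by $i^G_M$.
\item We fix faithful algebraic representations $\iota_v$ of the $G_v$. The sum of the squares of their weights defines Weyl invariant norms on all spaces of cocharacters, and dually on characters.
\item Let $\cB$ be the product of the symmetric space of $G_\infty$ and the extended buildings of the other factors, with the resulting metric. Let $o\in\cB$ be a special point and $K$ the corresponding maximal compact subgroup. We put $G_R=\{g:\dist(o,go)\le R\}$. Let $\cH_R$ be the space of $K$-finite functions in $\Cc(G)$ supported in $G_R$.
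\item We write $\widehat h(\pi)=\tr\pi(h)$ and $h^*(g)=\overline{h(g^{-1})}$. On unitary representations, $(h+h^*)/2$ has transform $\re\widehat h$. The unitary dual is $\Unit$.
\item At a non-archimedean place, ``infinitesimal character'' means cuspidal support.
\item A number $R$ is \emph{admissible} if $R\ge1$, or if $R>0$ and $G=G_\infty$.
\end{itemize}
Unless we say otherwise, implied constants depend only on $G$, with these choices, and on the subscripts shown.

\section{The space of discrete data}

\subsection{Definition}

Let $\Theta$ be the set of conjugacy classes $x=\{M,\delta\}$, where $\delta$ is an essentially discrete series representation of a Levi subgroup $M$. We put $I(x)=i_M^G\delta$. Let $X\subset\Theta$ be the subset where $\delta$ is unitary. For $x\in X$, the representation $I(x)$ is a sum of irreducible tempered representations, and each irreducible tempered representation occurs for exactly one $x\in X$.

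Fix $M$ and a unitary $\delta$ that is trivial on $\exp\fa_{M_\infty}$, and put $V=\fa_M^*$. The image $\cO$ of $V_\C$ under $\lambda\mapsto\{M,\delta_\lambda\}$ is a \emph{component} of $\Theta$. We have
\[
\cO=V_\C/W_\cO,\qquad \cO\cap X=iV/W_\cO,
\]
where $W_\cO$ consists of the maps $\lambda\mapsto w\lambda+b$ with $w\in W(G,M)$, $b\in iV$ and $w\delta\cong\delta_b$. Its translation subgroup $T_\cO$ has index $O(1)$, and lies between the annihilators in $iV$ of $H_M(M)$ and of $H_M(A_M)$.

For $x=\{M,\delta_\lambda\}$ we put
\[
t(x)=\{M,\delta_{i\im\lambda}\}\in X,\qquad\varrho(x)=\norm{\re\lambda}.
\]
We call $x$ \emph{hermitian} if $-\bar\lambda\in W_\cO\lambda$. Let $d_0$ be the quotient metric on each $\cO\cap X$, with $d_0=\infty$ between different components. We write $B(Z,s)$ for the open $s$-neighborhood of $Z\subset X$ with respect to $d_0$.

\subsection{Standard modules}

We recall the Langlands classification; see \cite[Chapters IV, XI]{BW00} and \cite[Chapter VII]{Ren10}. An irreducible representation $\pi$ is the Langlands quotient of a standard module $S(\pi)=i_L^G\tau_\nu$, with $\tau$ irreducible tempered and $\nu\in\fa_L^*$ regular. If $\tau\subset i^L_M\delta$, we put $x(\pi)=\{M,\delta_\nu\}$, $t(\pi)=t(x(\pi))$ and $\varrho(\pi)=\norm\nu$. The standard modules form a basis of the Grothendieck group. For any $\lambda\in\fa^*_{L,\C}$, induction in stages through the centralizer of $\re\lambda$ shows that
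\begin{equation}\label{eq:stages}
i_L^G\tau_\lambda\text{ is a sum of standard modules $S(\pi)$ with }x(\pi)=\{M,\delta_\lambda\}.
\end{equation}

Let $\prec$ be the transitive closure of the relation ``$\pi'$ is a constituent of $S(\pi)$ other than $\pi$''. If $\pi'\prec\pi$, then $\pi'$ and $\pi$ have the same infinitesimal character, and $\varrho(\pi')<\varrho(\pi)$. If $\pi$ is unitary, then $x(\pi)$ is hermitian, and the boundedness of matrix coefficients gives $\varrho(\pi)\le\varrho_0$ with $\varrho_0$ depending only on $G$.

\begin{lemma}\label{lem:mult}
The length of $I(x)$ is $O(1)$. For each irreducible $\pi$ there are $O(1)$ representations $\pi'\prec\pi$, and
\[
\pi=S(\pi)+\sum_{\pi'\prec\pi}m(\pi,\pi')S(\pi'),\qquad m(\pi,\pi')=O(1).
\]
\end{lemma}

\begin{proof}
We may assume that $G$ has one factor. In the non-archimedean case, the representation induced from a cuspidal datum has length $O(1)$. It contains all $\pi$ and all $I(x)$ with that cuspidal support as subquotients. In the real case, $\pi$ and $I(x)$ are subquotients of minimal principal series. There are $O(1)$ of these with a given infinitesimal character, and their lengths are $O(1)$ by \cite[\S7.2]{Kit}; see also \cite[Proposition 4.1]{KO13}. Thus the matrix expressing standard modules through irreducible ones is unipotent, of bounded size and with bounded entries. We invert it.
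\end{proof}

\subsection{Chains of components}

Assume for the moment that $G$ has one factor. We attach a vector $\xi\perp\fa_M^*$ to the component $\cO$ of $\{M,\delta\}$. In the non-archimedean case, $\xi$ is the real part of the cuspidal support of $\delta$.

In the real case, fix a maximal torus $H$ of $G_\C$, with Weyl group $W$ and positive roots $\Phi^+$, and put $\fh_\R^*=X^*(H)\otimes\R$. Take a Cartan subalgebra of $M$ that is compact modulo $\fa_M$, and conjugate it to $\fh$. The Harish-Chandra parameter of $\delta$ becomes a vector $\xi\in\frac12X^*(H)$, and $x=\{M,\delta_\lambda\}$ has infinitesimal character $\Lambda(x)=\xi+\lambda$. The Cartan involution becomes an orthogonal involution $\theta$ of $\fh^*_\R$ with $\theta\xi=\xi$ and $\theta\lambda=-\lambda$. These data are defined up to $W$. Any two involutions obtained in this way are inner twists of one another, so their product lies in $W$.

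In both cases we put $n(\cO)=\norm\xi^2$. Then $n(\cO)+\varrho(x)^2$ depends only on the infinitesimal character of $x\in\cO$. Hence
\begin{equation}\label{eq:norm}
0<n(\cO')-n(\cO)\le\varrho(\pi)^2\quad\text{if }\pi'\prec\pi,\ x(\pi')\in\cO',\ x(\pi)\in\cO.
\end{equation}
In the real case, $n$ takes values in $\epsilon_0\Z$ for some $\epsilon_0>0$, since the norm is a rational quadratic form, and each $\xi$ comes from $O(1)$ components. In the non-archimedean case, finitely many components lie over each Bernstein component \cite[Th\'eor\`eme VIII.1.2]{Wal03}.

We return to a general $G$. From now on, $\Lambda(x)$ and $\Lambda(\pi)$ denote the archimedean infinitesimal character.

\begin{definition}
We write $\cO'\to\cO$ if there are $\pi\in\Unit$ and $\pi'\prec\pi$ with $x(\pi')\in\cO'$ and $x(\pi)\in\cO$.
\end{definition}

\begin{lemma}\label{lem:chain}
For each $\cO'$ there are finitely many $\cO$ with $\cO'\to\cO$. Every chain $\cO_0\to\cO_1\to\dots\to\cO_m$ has length $m=O(1)$.
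\end{lemma}

\begin{proof}
Along an arrow, each local factor stays fixed or moves along an arrow, and at least one moves. So we may assume that $G$ has one factor. The first assertion follows from \eqref{eq:norm} and the remarks after it.

Let $G$ be non-archimedean. By \eqref{eq:norm}, it suffices to show that $n$ takes $O(1)$ values over the Bernstein component of a unitary cuspidal pair $(M_c,\sigma)$. We may assume that $M\supset M_c$ and that $\delta$ is a subquotient of $i^M_{M_c}\sigma_\lambda$, so that $\xi=\re\lambda$. We use two known facts about Harish-Chandra's rank one functions $\mu_\alpha$. First, the roots $\alpha$ of $A_{M_c}$ in $M$ for which $\mu_\alpha$ has a pole at $\sigma_\lambda$ span the orthogonal complement of $\fa_M^*$ in $\fa_{M_c}^*$; see \cite{Sil81} and \cite[\S8.7]{Hei04}. Second, $\mu_\alpha(\sigma_\lambda)$ is a rational function of one variable $e^{c_\alpha\pair{\lambda,\alpha^\vee}}$, $c_\alpha>0$, with at most four poles \cite{Sil80}. Together they leave $O(1)$ possibilities for $\xi$.

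Let $G$ be real. Given a chain and a representative $\xi_0$ for $\cO_0$, we choose representatives $\xi_1,\xi_2,\dots$ successively. Let $\pi'\prec\pi$ define the arrow $\cO_k\to\cO_{k+1}$. We can represent the real part of their infinitesimal character by a vector $\zeta$ such that $\xi_k=\frac12(1+\theta')\zeta$, where $\theta'$ belongs to $x(\pi')$. We put $\xi_{k+1}=\frac12(1+\theta)\zeta$, where $\theta$ belongs to $x(\pi)$. Both vectors are within $\varrho_0$ of $\zeta$. With $\eta=\theta'\zeta$ and $w_k=\theta\theta'\in W$, we get
\begin{equation}\label{eq:step}
\xi_{k+1}-\xi_k=\tfrac12(w_k\eta-\eta),\qquad\norm{\xi_{k+1}-\xi_k}\le2\varrho_0,\qquad\norm{\eta-\xi_k}\le\varrho_0.
\end{equation}
In particular $\norm{w_k\xi_0-\xi_0}\le(4k+6)\varrho_0$.

Suppose that there is a sequence of chains whose lengths tend to infinity. We take each $\xi_0$ dominant. Passing to a subsequence, we find a set $J$ of simple roots such that $\pair{\xi_0,\alpha^\vee}$ is constant for $\alpha\in J$ and tends to infinity for the other simple roots. Then $\norm{w\xi_0-\xi_0}\to\infty$ for every $w\notin W_J$, and the projection $p$ of $\xi_0$ to the span of $J$ is constant. Fix $m>\norm p^2/\epsilon_0$. Far enough in the sequence, $w_0,\dots,w_{m-1}$ lie in $W_J$. By \eqref{eq:step}, $\xi_m-\xi_0$ then lies in the span of $J$, so $\norm{\xi_m}^2\ge\norm{\xi_0}^2-\norm p^2$. But \eqref{eq:norm} gives $\norm{\xi_m}^2\le\norm{\xi_0}^2-m\epsilon_0$, a contradiction.
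\end{proof}

\section{The Plancherel measure and the oscillation}

\subsection{The Plancherel measure}

Let $\Xs\subset X$ be the image of the points with non-trivial stabilizer in $W_\cO$. It is closed, and it is locally a finite union of images of proper affine subspaces. By a theorem of Bruhat and Harish-Chandra, $I(x)$ is irreducible for $x\in X\setminus\Xs$; see \cite{HC76,Wal03}.

\begin{lemma}\label{lem:regular}
If $\pi\in\Unit$ and $t(\pi)\notin\Xs$, then $x(\pi)=t(\pi)$ and $\pi=I(t(\pi))$.
\end{lemma}

\begin{proof}
Let $\lambda$ represent $x(\pi)$, and let $\gamma\in W_\cO$ satisfy $\gamma\lambda=-\bar\lambda$. Then $\gamma$ fixes $i\im\lambda$. So $\gamma=1$ and $\re\lambda=0$.
\end{proof}

The Plancherel formula \cite{HC76,Wal03} reads $h(1)=\int_X\widehat h(I(x))\rd\mu(x)$. We need two consequences of the product formula for the density of $\mu$.

First, for a real group the density satisfies
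\begin{equation}\label{eq:density}
\frac{\rd\mu}{\rd\lambda}(x)\ll\prod_{\alpha\in\Phi^+}(1+\abs{\pair{\Lambda(x),\alpha}}),
\end{equation}
and the reverse inequality holds when all $\abs{\pair{\Lambda(x),\alpha}}\ge1$. The points $\Lambda(x)$, $x\in X$, lie in finitely many real subspaces of dimension $r=\dim H$. We put $D_G=r+\abs{\Phi^+}$, computed for $G_\infty$.

Second, $\mu$ is doubling on each component:
\begin{equation}\label{eq:doubling}
\mu(B(x,2s))\ll_\cO\mu(B(x,s))\qquad(x\in\cO\cap X,\ s>0).
\end{equation}
Indeed, on $iV$ the density is comparable to a finite product of functions $f$ of the form $\abs l$, $1+\abs l$, $\min(1,\abs l)$ or $\abs{\sin l}$, with $l$ real affine. For each such $f$, each $\epsilon>0$ and each ball $B$, we have $f\gg_{f,\epsilon}\sup_{2B}f$ outside a proportion $\epsilon$ of $B$.

\subsection{The oscillation}

The expansion in Lemma~\ref{lem:mult} connects different components. We build these connections into the metric.

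\begin{definition}
Let $d\colon X\times X\to[0,\infty]$ be the largest pseudometric such that $d\le d_0$ and
\[
d(t(\pi),t(\pi'))\le\varrho(\pi)\qquad\text{for all }\pi\in\Unit,\ \pi'\prec\pi.
\]
\end{definition}

\begin{lemma}\label{lem:metric}
The map $\Lambda\colon X\to\fh_\C^*/W$ is $2$-Lipschitz for $d$. Let $\Omega\subset X$ be compact, and let $X_\Omega=\{x:d(x,\Omega)<\infty\}$.
\begin{enumerate}
\item There is $\epsilon_\Omega\in(0,1]$ such that $S(\pi)$ is irreducible whenever $t(\pi)\in X_\Omega$ and $\varrho(\pi)<\epsilon_\Omega$. On $X_\Omega$ we have $d=d_0$ whenever $d<\epsilon_\Omega$.
\item The set $\{x:d(x,\Omega)\le1\}$ is compact, and $\int_X(1+d(x,\Omega))^{-N}\rd\mu(x)<\infty$ for $N>D_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi'\prec\pi$, then $\Lambda(t(\pi))$ and $\Lambda(t(\pi'))$ are both within $\varrho(\pi)$ of $\Lambda(\pi)$. This gives the Lipschitz bound. The set $X_\Omega$ lies over finitely many Bernstein components at the non-archimedean places. Hence (1) follows from \eqref{eq:norm}, and (2) from the Lipschitz bound and \eqref{eq:density}.
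\end{proof}

For a function $\phi$ on $\Unit$, we define $\phi_X$ on $X$ by $\phi_X(x)=\phi(I(x))$ if $I(x)$ is irreducible, and $\phi_X(x)=0$ otherwise. For compact $\Omega\subset X$, let $\cF(\Omega)$ be the space of bounded real functions $\phi$ such that $\phi_X$ is Lebesgue measurable and $\phi(\pi)=0$ unless $t(\pi)\in\Omega$. We put $\mu(\phi)=\int\phi_X\rd\mu$. The infinitesimal character is continuous for the Fell topology, and so is $x\mapsto I(x)$ outside $\Xs$. Therefore every bounded real Borel function with relatively quasi-compact support lies in some $\cF(\Omega)$.

\begin{definition}\label{def:osc}
The \emph{graph} $\cG(\phi)\subset\Theta\times\R$ consists of the pairs $(x(\pi),\phi(\pi))$ for $\pi\in\Unit$, together with the pairs $(x(\pi),0)$ for those $\pi\in\Unit$ such that $I(x(\pi))$ is reducible. Given $R>0$ and $N\ge1$, put
\[
\kappa(x,y)=e^{-R\varrho(y)}\bigl(1+R\,d(x,t(y))\bigr)^{-N}\qquad(x\in X,\ y\in\Theta).
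\]
The \emph{oscillation} of $\phi$ near $x\in X$ at scale $1/R$ is
\[
\omega(x)=\omega_{R,N}(\phi;x)=\sup_{(y,p),(z,q)\in\cG(\phi)}\abs{p-q}\,\kappa(x,y)\,\kappa(x,z).
\]
\end{definition}

The extra value $0$ cannot be left out. Traces are continuous in $x$ and additive, so $\widehat h$ cannot be close to $1$ both on the summands of a reducible $I(x)$ and on the nearby irreducible ones.

We have $(x,\phi_X(x))\in\cG(\phi)$ for all $x\in X$. For $\phi\in\cF(\Omega)$ the definition gives
\begin{gather}
\omega(x)\le(1+R\,d(x,x'))^{2N}\omega(x')\quad\text{if }d(x,x')<\infty,\label{eq:moderate}\\
\omega(x)\le2\norm\phi_\infty(1+R\,d(x,\Omega))^{-N}.\label{eq:tail}
\end{gather}

\section{A variant of the trace Paley--Wiener theorem}

\begin{definition}
A \emph{symbol of type $R$} is a function $F$ on $\Theta$ that vanishes outside finitely many components, and whose pullback to each $V_\C$ is entire and satisfies
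\[
\abs{F(\lambda)}\ll_{F,k}e^{R\norm{\re\lambda}}(1+\norm{\im\lambda_\infty})^{-k}\quad\text{for all }k.
\]
\end{definition}

Such a pullback is the Fourier--Laplace transform of a smooth function on $H_M(M)$ supported in the ball of radius $R$.

\begin{theorem}\label{thm:PW}
There are numbers $\wt(\pi)$ with $1\ll\wt(\pi)\le1$ that have the following property. If $R$ is admissible and $F$ is a symbol of type $R$, there is $h_F\in\cH_{O(R)}$ such that
\[
\widehat{h_F}(S(\pi))=\wt(\pi)F(x(\pi)),\qquad\widehat{h_F}(I(x))=F(x)
\]
for all irreducible $\pi$ and all $x\in\Theta$.
\end{theorem}

The function $h_F$ is not unique, but $\widehat{h_F}$ depends linearly on $F$. By Lemma~\ref{lem:mult},
\begin{equation}\label{eq:expand}
\widehat{h_F}(\pi)=\wt(\pi)F(x(\pi))+O\Bigl(\sum_{\pi'\prec\pi}\abs{F(x(\pi'))}\Bigr).
\end{equation}
We use the following two known results, in which $G$ has one factor.

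\begin{theorem}[\cite{CD90}, \cite{BDK86}; see also \cite{CH}]\label{thm:known}
Let $\Phi$ be a linear form on the Grothendieck group that vanishes on $S(\pi)$ for $x(\pi)$ outside finitely many components. Assume that for each Levi subgroup $L$ and each irreducible tempered $\tau$, the function $\lambda\mapsto\Phi(i_L^G\tau_\lambda)$ is the Fourier--Laplace transform of a smooth function on $H_L(L)$ supported in the ball of radius $R$. Then $\Phi=\widehat h$ for some $h\in\Cc(G)$. If $G$ is real, we can take $h\in\cH_R$.
\end{theorem}

\begin{theorem}[Ciubotaru--He]\label{thm:CH}
Let $G$ be non-archimedean. Suppose that $f\in\Cc(G)$ vanishes on the set $G_c$ of elements that are compact modulo the center, and that $\widehat f$ vanishes on all properly induced representations. Then $\widehat f=0$.
\end{theorem}

This is the main theorem of \cite{CH}, that the elliptic cocenter lies in the rigid cocenter, in another form. Indeed, by the spectral density theorem \cite{Kaz86,HL17}, the proper constant terms of $f$ are sums of commutators. By \cite{CH}, the class of $f$ in the cocenter is then represented by a function supported in $G_c$. The set $G_c$ is open, closed and invariant, so multiplication by $\mathbf 1_{G_c}$ acts on the cocenter. It both fixes and kills the class of $f$.

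\begin{lemma}\label{lem:support}
Let $G$ be non-archimedean with one factor, and let $h\in\Cc(G)$. Assume that for each Levi subgroup $L$ and each irreducible $\sigma$, the function $\lambda\mapsto\widehat h(i^G_L\sigma_\lambda)$ is a linear combination of exponentials $e^{\pair{\lambda,H}}$ with $H\in\fa_L$ and $\norm H\le R$. Then $\widehat h=\widehat{h'}$ for some $h'\in\cH_{R+O(1)}$.
\end{lemma}

\begin{proof}
Let $\tl(g)=\inf_{p\in\cB}\dist(p,gp)$ be the translation length. As $\cB$ is a CAT(0) space, $\tl(g)=\lim_n\dist(o,g^no)/n$. By the Cartan decomposition and the spectral radius formula for the exterior powers of $\iota$, it follows that $\tl(g)^2=\sum(\log\abs z)^2$, where $z$ runs over the eigenvalues of $\iota(g)$. So $\tl$ is a locally constant class function. It restricts to the same function for each Levi subgroup, and $\tl(mu)=\tl(m)$ on each parabolic subgroup $LU$. Moreover $\tl(g)\ge\norm{H_G(g)}$, with equality on $G_c$.

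We claim that $f=h\mathbf 1_{\tl>R}$ satisfies $\widehat f=0$, and we argue by induction on the semisimple rank. For $L\ne G$, the constant term $h_L$ satisfies the hypothesis of the lemma on $L$, and $f_L=h_L\mathbf 1_{\tl>R}$. By induction, $\widehat f$ vanishes on properly induced representations. Write $f=f_1+f_2$ with $f_1=h\mathbf 1_{\norm{H_G}>R}$. The trace of $h\mathbf 1_{H_G=H}$ on $\pi$ is the coefficient of $e^{\pair{\lambda,H}}$ in $\widehat h(\pi_\lambda)$. So the hypothesis for $L=G$ gives $\widehat{f_1}=0$. Since $f_2$ vanishes on $G_c$, Theorem~\ref{thm:CH} gives $\widehat{f_2}=0$. This proves the claim.

We may thus replace $h$ by $h\mathbf 1_{\tl\le R}$. As $G$ acts cocompactly on $\cB$, the set $\{\tl\le R\}$ is covered by the conjugates of a compact open set $G_{R+O(1)}$. We cut $h$ into finitely many pieces, each supported in one of these conjugates, and conjugate each piece back.
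\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PW}]
First let $G$ have one factor. As in \cite{Tak25}, we divide the value $F(x)$ among the standard modules in $I(x)$ by means of an additive invariant $\ell$. The invariant used there is the dimension of a space of fixed vectors. We need one with uniform bounds.

In the non-archimedean case, let $\ell(\sigma)$ be the total length of the cuspidal parts of the Jacquet modules of $\sigma$ along all standard parabolic subgroups. It is at least $1$ on non-zero representations. By the geometric lemma, $\ell(I(x))=O(1)$ and $\ell(i_L^G\tau_\lambda)$ is independent of $\lambda$.

In the real case, $\ell$ depends on the component $\cO$. Let $\ell(\sigma)$ be the total multiplicity in $\sigma$ of the minimal $K$-types of $I(x)$, $x\in\cO$. By Vogan's theory (\cite[Chapter 6]{Vog81}, \cite{CD90}), these $K$-types occur once in $I(x)$. For $x\in X$, each irreducible summand of $I(x)$ contains at least one of them, and exactly one if $\lambda=0$. The restriction of $i_L^G\tau_\lambda$ to $K$ is independent of $\lambda$. Hence $\ell(S(\pi))\ge1$ for $x(\pi)\in\cO$, and $\ell(I(x))=O(1)$ by Lemma~\ref{lem:mult}.

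Put $\wt(\pi)=\ell(S(\pi))/\ell(I(x(\pi)))$, and define a linear form by $\Phi(S(\pi))=\wt(\pi)F(x(\pi))$. By \eqref{eq:stages}, we have $\Phi(I(x))=F(x)$, and for $\tau\subset i_M^L\delta$,
\[
\Phi(i_L^G\tau_\lambda)=\frac{\ell(i_L^G\tau)}{\ell(i_M^G\delta)}\,F(\{M,\delta_\lambda\})\qquad(\lambda\in\fa^*_{L,\C}).
\]
So Theorem~\ref{thm:known} applies, and this settles the real case. In the non-archimedean case, expand an irreducible representation of $L$ in standard modules. Restricting $\lambda$ to a subspace projects the exponents $H$ orthogonally, so the hypothesis of Lemma~\ref{lem:support} holds. That lemma gives $h_F$.

In general we put $\wt(\pi)=\prod\wt(\pi_v)$. On a non-archimedean component the symbols of type $R$ form a finite dimensional space. Hence $F$ is a finite sum of tensor products of local symbols of type $R$, and we take the corresponding sum of tensor products of test functions.
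\end{proof}

\section{Approximation on a component}

For each $M$ we fix a smooth, radial, non-negative and positive definite function $\beta$ on $\fa_M$, supported in the unit ball and of integral $1$. Its transform $\widehat\beta(\lambda)=\int\beta(H)e^{\pair{\lambda,H}}\rd H$ is non-negative on $iV$, and
\begin{equation}\label{eq:beta}
\abs{\widehat\beta(\lambda)}\ll_ke^{\norm{\re\lambda}}(1+\norm\lambda)^{-k}.
\end{equation}

\begin{lemma}\label{lem:smooth}
For $\phi\in\cF(\Omega)$ there is a symbol $F$ of type $R$, supported on the components that meet $\Omega$, such that
\[
\abs{F(x)-\phi_X(t(x))}\ll_Ne^{R\varrho(x)}\omega_{R,N}(\phi;t(x))\qquad(x\in\Theta).
\]
\end{lemma}

\begin{proof}
On each component put $F(\lambda)=R^{\dim V}\int_{iV}\phi_X(y)\widehat\beta(R(\lambda-y))\rd y$, where $\rd y$ is normalized by $\int_{iV}\widehat\beta=1$. This is a symbol of type $R$. By a shift of contour, the kernel has integral $1$ for every $\lambda\in V_\C$. Definition~\ref{def:osc} gives
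\[
\abs{\phi_X(y)-\phi_X(t(x))}\le(1+R\,d_0(t(x),y))^N\omega(t(x)),
\]
and we integrate this using \eqref{eq:beta}.
\end{proof}

The next lemma is the analytic core of the proof. An average over $W_\cO$ may cancel at complex points, and we prevent this by using all power sums at once.

\begin{lemma}\label{lem:bump}
For each $a\ge0$ there is $a'=a'(G,a)\ge1$ with the following property. For admissible $R$ and $y\in\cO\cap X$, there is a symbol $\Psi_y$ of type $a'R$, supported on $\cO$, such that:
\begin{enumerate}
\item $\Psi_y(x)\ge0$ for all hermitian $x$;
\item $\Psi_y(x)\ge e^{aR\varrho(x)}$ for all hermitian $x$ with $d_0(t(x),y)\le1/R$;
\item $\abs{\Psi_y(x)}\ll_{a,k}e^{a'R\varrho(x)}(1+R\,d_0(t(x),y))^{-k}$ for all $x\in\cO$ and all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $y$ to $iV$, and put $\psi(\lambda)=\sum_{b\in T_\cO}\widehat\beta(R(\lambda+b))$. Since $R$ is admissible, the non-zero elements of $RT_\cO$ have norm $\gg1$. So \eqref{eq:beta} gives
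\begin{equation}\label{eq:psi}
\abs{\psi(\lambda)}\ll_ke^{R\norm{\re\lambda}}(1+R\dist(i\im\lambda,T_\cO))^{-k}.
\end{equation}
By Poisson summation, $\psi$ is the transform of a positive measure supported in the ball of radius $R$, of mass $\psi(0)\ge1$. As $\cos1>\frac12$, we get
\[
\abs{\psi(\lambda)}\ge\tfrac12e^{-R\norm{\re\lambda}}\qquad\text{if }\norm{\im\lambda}\le1/R.
\]

The subgroup $H_M(A_M)$ is cocompact in $\fa_M$, and equals $\fa_M$ if $G=G_\infty$. So it contains $O(1)$ elements $H_j$, of norm $O_a(R)$, such that $\max_j\pair{\nu,H_j}\ge(a+1)R\norm\nu$ for all $\nu\in V$. Let $m=[W_\cO:T_\cO]$. By Newton's identities, there is $A=A(m)$ such that
\[
\max_i\abs{z_i}\le A\max_{1\le l\le m}\abs{z_1^l+\dots+z_m^l}^{1/l}\qquad(z_1,\dots,z_m\in\C).
\]
The functions $\psi_j(\lambda)=2Ae^{\pair{\lambda,H_j}}\psi(\lambda)$ are $T_\cO$-periodic. We put
\[
P_{j,l}(\lambda)=\sum_{\gamma\in T_\cO\backslash W_\cO}\psi_j(\gamma\lambda-y)^l,\qquad
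\Psi_y(\lambda)=\sum_j\sum_{l=1}^mP_{j,l}(\lambda)\overline{P_{j,l}(-\bar\lambda)}.
\]
These functions are entire. They are $W_\cO$-invariant because $W_\cO$ commutes with $\lambda\mapsto-\bar\lambda$. Property (3) follows from \eqref{eq:psi}. At hermitian points $\Psi_y=\sum\abs{P_{j,l}}^2$, which gives (1). In the situation of (2), represent $x$ by $\lambda$ with $\norm{\im(\lambda-y)}\le1/R$. For some $j$ we have $\abs{\psi_j(\lambda-y)}\ge Ae^{aR\varrho(x)}$. Hence $\abs{P_{j,l}(\lambda)}\ge e^{laR\varrho(x)}$ for some $l$, and (2) follows.
\end{proof}

\section{The effective density principle}

We call a function $u$ on $\Unit$ \emph{rapidly decreasing} if it is carried by finitely many components, and $u(\pi)(1+\norm{\im\Lambda(\pi)})^k$ is bounded for every $k$. The principle will follow from the next construction.

\begin{theorem}\label{thm:majorant}
Let $a\ge0$ and $N\ge1$, let $R$ be admissible, and let $\omega\colon X\to[0,\infty)$ be any function satisfying \eqref{eq:moderate}. Let $u$ be rapidly decreasing, with
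\[
0\le u(\pi)\le e^{aR\varrho(\pi)}\omega(t(\pi))\qquad(\pi\in\Unit).
\]
Then there is a symbol $F$ of type $O_a(R)$ such that $\re\widehat{h_F}\ge u$ on $\Unit$ and $\abs F\ll_{a,N}\omega$ on $X$. It is supported on the components that carry $u$ and those reached from them by chains of arrows.
\end{theorem}

We postpone the proof and first deduce the main theorem.

\begin{theorem}[Effective density principle]\label{thm:main}
There are constants $C$, depending only on $G$, and $C_N$, depending only on $G$ and $N\ge1$, with the following property. Let $R$ be admissible, let $\Omega\subset X$ be compact and let $\phi\in\cF(\Omega)$. Then there are $h^\pm\in\cH_{CR}$ such that
\begin{gather*}
\widehat{h^-}\le\phi\le\widehat{h^+}\quad\text{on }\Unit,\\
\widehat{h^+}(I(x))-\widehat{h^-}(I(x))\le C_N\,\omega_{R,N}(\phi;x)\quad\text{for all }x\in X.
\end{gather*}
In particular,
\[
h^+(1)-h^-(1)\le C_N\int_X\omega_{R,N}(\phi;x)\rd\mu(x).
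\]
\end{theorem}

\begin{proof}[Deduction from Theorem~\ref{thm:majorant}]
Let $F_0$ be the symbol of Lemma~\ref{lem:smooth}, and put $u=\abs{\phi-\widehat{h_{F_0}}}$. It is rapidly decreasing by \eqref{eq:expand} and Lemma~\ref{lem:chain}. Let $\pi\in\Unit$, and write $\varrho=\varrho(\pi)$ and $t=t(\pi)$. We claim that
\begin{equation}\label{eq:defect}
u(\pi)\ll_Ne^{2R\varrho}\omega(t).
\end{equation}
If $I(x(\pi))$ is irreducible, then $\widehat{h_{F_0}}(\pi)=F_0(x(\pi))$. Definition~\ref{def:osc} gives $\abs{\phi(\pi)-\phi_X(t)}\le e^{R\varrho}\omega(t)$, so \eqref{eq:defect} follows from Lemma~\ref{lem:smooth}.

Otherwise $(x(\pi),0)\in\cG(\phi)$. Comparing this point with $(x(\pi),\phi(\pi))$, and with $(t(\pi'),\phi_X(t(\pi')))$ for $\pi'\preceq\pi$, we obtain
\[
\abs{\phi(\pi)}\le e^{2R\varrho}\omega(t),\qquad\abs{\phi_X(t(\pi'))}\le e^{R\varrho}(1+R\varrho)^N\omega(t).
\]
By Lemma~\ref{lem:smooth} and \eqref{eq:moderate}, it follows that $\abs{F_0(x(\pi'))}\ll_Ne^{R\varrho}(1+R\varrho)^{2N}\omega(t)$. Now \eqref{eq:expand} gives \eqref{eq:defect}.

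Apply Theorem~\ref{thm:majorant} with $a=2$ and a constant multiple of $\omega$. We get a symbol $F$, and we put
\[
F^\pm=F_0\pm F,\qquad h^\pm=\tfrac12(h_{F^\pm}+h_{F^\pm}^*).
\]
The first inequality holds because $\abs{\phi-\re\widehat{h_{F_0}}}\le u\le\re\widehat{h_F}$. The left side of the second is $2\re F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majorant}]
Choose a maximal subset $\mathcal N\subset X$ that is $1/R$-separated for $d_0$. A ball of radius $s/R$ contains $O((1+s)^{\dim V})$ of its points. For $y\in\mathcal N$ put
\[
c_y=\sup\{u(\pi)\wt(\pi)^{-1}e^{-aR\varrho(\pi)}:\pi\in\Unit,\ d_0(t(\pi),y)\le1/R\}.
\]
By \eqref{eq:moderate} we have $c_y\ll_N\omega(y)$. Let $F_1=\sum_yc_y\Psi_y$. Since $u$ is rapidly decreasing, Lemma~\ref{lem:bump}(3) shows that $F_1$ is a symbol of type $a'R$. It is supported on the components that carry $u$. Since $x(\pi)$ is hermitian for unitary $\pi$, parts (1) and (2) of that lemma give
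\[
\wt(\pi)F_1(x(\pi))\ge u(\pi)\qquad(\pi\in\Unit).
\]
Part (3) with $k>2N+\dim V$, together with \eqref{eq:moderate}, gives
\[
\abs{F_1(x)}\ll_{a,N}e^{a'R\varrho(x)}\omega(t(x))\qquad(x\in\Theta).
\]

Put $u_1(\pi)=\abs{\widehat{h_{F_1}}(\pi)-\wt(\pi)F_1(x(\pi))}$, so that $\re\widehat{h_{F_1}}\ge u-u_1$ on $\Unit$. By \eqref{eq:expand}, \eqref{eq:moderate} and the definition of $d$,
\[
u_1(\pi)\ll_{a,N}e^{a'R\varrho(\pi)}(1+R\varrho(\pi))^{2N}\omega(t(\pi))\ll_Ne^{(a'+1)R\varrho(\pi)}\omega(t(\pi)).
\]
Moreover, $u_1$ is carried by components $\cO$ such that $\cO'\to\cO$ for some $\cO'$ carrying $u$. There are finitely many of these, and $\Lambda(\pi')=\Lambda(\pi)$ for $\pi'\prec\pi$, so $u_1$ is rapidly decreasing.

We can therefore repeat the construction with $u_1$, with $a'+1$ in place of $a$, and with a constant multiple of $\omega$. This produces $F_i$ and $u_i$ with $\re\widehat{h_{F_i}}\ge u_{i-1}-u_i$, where $u_0=u$. By Lemma~\ref{lem:chain}, $u_m=0$ for some $m=O(1)$. We take $F=F_1+\dots+F_m$.
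\end{proof}

We call $\phi\in\cF(\Omega)$ \emph{piecewise Lipschitz} if there is a compact set $Z\subset X$, with $\mu(B(Z,s))=O_Z(s)$ for $s\le1$, such that $\phi_X$ is Lipschitz with one fixed constant on all balls disjoint from $Z\cup\Xs$. For example, $\phi_X$ may be the characteristic function of a set with piecewise $C^1$ boundary. No regularity is required on the non-tempered dual.

\begin{corollary}\label{cor:rate}
Let $\phi\in\cF(\Omega)$, $N>D_G+1$ and $R\ge1$, and let $h^\pm$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $\phi_X$ is continuous almost everywhere, then $h^+(1)-h^-(1)\to0$ as $R\to\infty$.
\item If $\phi$ is piecewise Lipschitz, then $h^+(1)-h^-(1)\ll_{\phi,N}1/R$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:tail} and Lemma~\ref{lem:metric}(2), the region $d(x,\Omega)>1$ contributes $O_{\phi,N}(R^{-N})$ to $\int\omega\rd\mu$. Its complement is compact. Let $x$ lie in the complement, and let $0<s\le\min(\epsilon_\Omega,d_0(x,\Xs))$. By Lemmas~\ref{lem:regular} and \ref{lem:metric}(1), a point $(y,p)\in\cG(\phi)$ with $d(x,t(y))<s$ satisfies $y\in B(x,s)$ and $p=\phi_X(y)$. Hence
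\[
\omega(x)\le\sup_{y,z\in B(x,s)}\abs{\phi_X(y)-\phi_X(z)}\kappa(x,y)\kappa(x,z)+2\norm\phi_\infty(1+Rs)^{-N}.
\]
In case (1), this shows that $\omega\to0$ almost everywhere, and we use dominated convergence. In case (2), take $s=\min(\epsilon_\Omega,d_0(x,Z\cup\Xs))$. The first term is $O_\phi(1/R)$, and the second has integral $O_\phi(1/R)$.
\end{proof}

With $h_1=(h^++h^-)/2$ and $h_2=(h^+-h^-)/2$, part (1) gives $\abs{\phi-\widehat{h_1}}\le\widehat{h_2}$ with $\mu(\widehat{h_2})$ arbitrarily small. Applied to real and imaginary parts, this is the theorem of \cite{Sau97,Tak25}, now in every characteristic.

\section{The exact order of the error}

Let $Y\subset X$ be a relatively compact Borel set, and let $A_Y$ be the set of irreducible summands of the $I(y)$ with $y\in Y$. We put
\[
E_R(Y)=\inf\{h^+(1)-h^-(1)\},
\]
where $h^\pm$ run over all smooth functions supported in $G_R$ with $\widehat{h^-}\le\mathbf 1_{A_Y}\le\widehat{h^+}$ on $\Unit$.

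Let $\Sigma\subset\Xs$ be the set of $y\in X$ such that either $I(y)$ is reducible, or a complementary series starts at $y$. The latter means that $y$ is a limit of points $z\in\Theta\setminus X$ with $I(z)$ irreducible and unitary. With $\partial Y$ the topological boundary in $X$, we put
\[
\partial^*Y=\partial Y\cup(Y\cap\Sigma).
\]

\begin{theorem}\label{thm:sharp}
Let $\Omega\subset X$ be compact and let $R\ge\max(C,1)$, with $C$ as in Theorem~\ref{thm:main}. For every Borel set $Y\subset\Omega$ with $\partial^*Y\ne\emptyset$, we have
\[
E_R(Y)\asymp_\Omega\mu\bigl(B(\partial^*Y,1/R)\bigr).
\]
If $\partial^*Y=\emptyset$, then $E_R(Y)\ll_{\Omega,N}R^{-N}$ for all $N$.
\end{theorem}

For a small ball $Y$ away from $\Xs$ in a component of positive dimension, this gives $E_R(Y)\asymp_Y1/R$. So the rate in Corollary~\ref{cor:rate}(2) is best possible for every non-compact $G$.

\begin{proof}
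All constants in this proof may depend on $\Omega$. Only the finitely many components that meet $\Omega$ contain points of $\partial^*Y$. For subsets $Z$ of these components, \eqref{eq:doubling} and a covering by balls give $\mu(B(Z,2s))\ll\mu(B(Z,s))$.

\emph{The upper bound.} By the last remark, we may work with supports in $G_{CR}$. So we estimate $\int\omega\rd\mu$ for $\phi=\mathbf 1_{A_Y}$ and $R\ge1$. Let $(y,1),(z,0)\in\cG(\phi)$, so that $y\in Y$. We claim that
\begin{equation}\label{eq:claim}
\varrho(z)<\epsilon_\Omega\text{ and }t(z)\in Y\quad\Longrightarrow\quad t(z)\in\Sigma.
\end{equation}
We may assume that $I(t(z))$ is irreducible. Then $z\notin X$, since otherwise the graph would have only the value $1$ over $z$. Write $z=x(\pi)$, with $\pi$ unitary and $S(\pi)=i_L^G\tau_\nu$. As $I(t(z))$ is irreducible, $i_L^G\tau_{c\nu}=I(z_c)$, where $z_c\to t(z)$ as $c\to0$. For $0<c\le1$ these standard modules are irreducible by Lemma~\ref{lem:metric}(1). The Weyl element that makes $\pi$ hermitian does the same for each of them, and the standard intertwining operators give a continuous family of non-degenerate invariant hermitian forms. The form is definite at $c=1$, hence for all $c\in(0,1]$. This proves \eqref{eq:claim}.

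For $x\in X$ put $s=d(x,y)+d(x,t(z))+\varrho(z)$. Then $\kappa(x,y)\kappa(x,z)\ll_N(1+Rs)^{-N}$. Suppose that $s<\epsilon_\Omega$. Then $x$, $y$ and $t(z)$ lie in one component, and their distances for $d$ and $d_0$ agree. A shortest path from $y$ to $t(z)$ meets $\partial^*Y$: either it meets $\partial Y$, or $t(z)\in Y$ and \eqref{eq:claim} applies. Hence $d_0(x,\partial^*Y)\le2s$. If $s\ge\epsilon_\Omega$, then $1+Rs\gg R(1+d(x,\Omega))$. Therefore
\[
\omega(x)\ll_N(1+R\,d_0(x,\partial^*Y))^{-N}+R^{-N}(1+d(x,\Omega))^{-N}.
\]
For large $N$, a dyadic decomposition and Lemma~\ref{lem:metric}(2) give
\[
\int\omega\rd\mu\ll_N\mu(B(\partial^*Y,1/R))+R^{-N}.
\]
If $\partial^*Y\ne\emptyset$, then \eqref{eq:doubling} bounds the first term below by a constant times a fixed power of $1/R$. So it absorbs the second term for large $N$.

\emph{The lower bound.} Let $h^\pm$ be as in the definition of $E_R(Y)$. The functions $f^\pm(x)=\widehat{h^\pm}(I(x))$ are continuous on $\Theta$, and $D=f^+-f^-$ is bounded and non-negative on $X$. We have $f^+\ge1$ on $Y$ and $f^-\le0$ on $X\setminus Y$. So $D\ge1$ on $\partial Y$. If $y\in Y$ and $I(y)$ is reducible, then $f^+(y)\ge2$, while $f^-(y)\le1$ because the irreducible points are dense. If a complementary series starts at $y\in Y$, then $f^-(y)\le0$. Thus
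\[
D\ge1\quad\text{on }\partial^*Y.
\]

We finish with a standard argument using Peetre's maximal function. On a component that meets $\Omega$, and for a large fixed $k$, put
\[
D^*(x)=\sup_yD(y)(1+R\,d_0(x,y))^{-k}.
\]
The constant terms of $h^\pm$ on $M$ are supported where $\norm{H_M}\le R$. So the Fourier transform of $D$ on $iV$ is supported in the ball of radius $R$. Hence $D$ is reproduced by convolution with a fixed Schwartz function scaled by $R$, and $\norm{\nabla D}\ll RD^*$. For $\epsilon\le1$ and $z\in B(y,\epsilon/R)$ this gives $D(y)\le D(z)+O(\epsilon D^*(y))$. We average over $z$ with respect to $\mu$, multiply by $(1+R\,d_0(x,y))^{-k}$, and take the supremum over $y$. The error term becomes $O(\epsilon D^*(x))$, which is absorbed for a small fixed $\epsilon$. By \eqref{eq:doubling} we obtain
\[
D^*(x)\ll\int\frac{(1+R\,d_0(x,z))^{-k}}{\mu(B(z,1/R))}\,D(z)\rd\mu(z).
\]
Integrating in $x$ and using \eqref{eq:doubling} again, we get $\int D^*\rd\mu\ll\int D\rd\mu$. Since $D^*\ge2^{-k}$ on $B(\partial^*Y,1/R)$, summation over the components gives
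\[
\mu(B(\partial^*Y,1/R))\ll\int_XD\rd\mu=h^+(1)-h^-(1).\qedhere
\]
\end{proof}

\section{Applications}

\subsection{The size of the test functions}

Error terms in trace formulas usually involve the level and the norms of a test function as well as its support. Let $\norm h_j$ be the largest supremum norm of the derivatives of $h$ of order at most $j$, taken along a fixed basis of right invariant vector fields on $G_\infty$.

\begin{proposition}\label{prop:size}
Let $\Omega\subset X$ be compact and $j\ge0$. There are constants $C',N_0$ and a compact open subgroup $K'$ of the non-archimedean part of $G$, all depending on $\Omega$ and $j$, with the following property. For $R\ge1$, $N\ge N_0$ and $\phi\in\cF(\Omega)$, the inequalities of Theorem~\ref{thm:main} hold with bi-$K'$-invariant functions $h^\pm\in\cH_{C'R}$ such that
\[
\norm{h^\pm}_j\ll_{\Omega,j,N}e^{C'R}\norm\phi_\infty.
\]
\end{proposition}

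\begin{proof}
Constants may depend on $\Omega$ and $j$, and we assume that $\norm\phi_\infty=1$. By Lemma~\ref{lem:chain}, the symbols $F^\pm$ are supported on a finite set of components that depends only on $\Omega$. They have type $O(R)$. On $X$ they are $O_N((1+\norm{\lambda_\infty})^{-N})$, by \eqref{eq:tail} and Lemma~\ref{lem:metric}. It suffices to find a good choice of $h_F$ for the restriction $F$ of $F^\pm$ to one component $\cO$. Indeed, passing from $h_F$ to $h_F^*$ costs only a factor $e^{O(R)}$.

Let $\cZ$ be the tensor product of $\C[X_*(H)]^W$ and the centers of the Bernstein blocks under $\cO$. An element $z\in\cZ$ acts on $K$-finite test functions and multiplies $\pi(h)$ by the value of $z$ at the infinitesimal character of $\pi$. At the real place this is Arthur's multiplier theorem \cite[Theorem III.4.2]{Art83}. On functions with $K$-types in a fixed finite set, $z$ preserves the $K$-types and enlarges the radius of the support by $O_z(1)$. It is bounded on tempered representations containing these $K$-types. So by the Plancherel formula it is bounded for every $L^2$ Sobolev norm.

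Let $\mathcal L\subset\fa_M$ be the product of the projection of $X_*(H)$ to $\fa_{M_\infty}$ and the lattices $H_{M_v}(M_v)$ at the other places. Write $e^U$ for the function $e^{\pair{\lambda,U}}$. Evaluation at $I(\{M,\delta_\lambda\})$ makes $\C[\mathcal L]$ a finite $\cZ$-module; let $b_i$ be generators. Multiplication by $e^{\pm U}$, for $U$ in a basis of $\mathcal L$, is given by fixed matrices over $\cZ$. So for $U\in\mathcal L$ of norm $O(R)$ we have $e^U=\sum_iz_{U,i}b_i$, where $z_{U,i}$ is a sum of $e^{O(R)}$ products of $O(R)$ elements of a fixed finite subset of $\cZ$.

Apply a partition of unity by $\mathcal L$-translates to the inverse Fourier transform of $F$. This gives $F=\sum_Ue^UF_U$, where $U\in\mathcal L$ has norm $O(R)$ and $F_U$ is a Paley--Wiener function of $\lambda_\infty$ of type $O(1)$. Any given seminorm of $F_U$ is $O_N(1)$ once $N$ is large. Averaging over $W_\cO$, which acts through a finite quotient, we get
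\[
F=\sum_{U,i}z_{U,i}F_{U,i},
\]
where $F_{U,i}$ is the average of $b_iF_U$. These functions lie in a fixed Fr\'echet space $\mathcal P$ of symbols of type $O(1)$ on $\cO$.

For a finite set of $K$-types, consider the pairs $(h,P)\in\cH_{O(1)}\times\mathcal P$ such that $h$ has these $K$-types and $\widehat h=\widehat{h_P}$. They form a Fr\'echet space. By Theorem~\ref{thm:PW}, the images of these countably many spaces cover $\mathcal P$. By the Baire and open mapping theorems, one of them maps openly onto $\mathcal P$. Hence we can represent the $F_{U,i}$ by functions $h_{U,i}\in\cH_{O(1)}$ with fixed $K$-types and with a prescribed Sobolev norm $O_N(1)$. We take $h_F=\sum z_{U,i}h_{U,i}$ and apply the Sobolev inequality.
\end{proof}

\subsection{Limit multiplicities with a rate}

Let $\nu$ be a positive Borel measure on $\Unit$ for which the transforms of $K$-finite test functions are integrable.

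\begin{corollary}\label{cor:limit}
Let $\phi\in\cF(\Omega)$ be $\nu$-measurable.
\begin{enumerate}
\item If $R$ is admissible and $\nu(\widehat h)=h(1)$ for all $h\in\cH_{CR}$, then
\[
\abs{\nu(\phi)-\mu(\phi)}\le C_N\int_X\omega_{R,N}(\phi;x)\rd\mu(x).
\]
\item Let $b,j\ge0$ and $0<\eta\le\frac12$, and let $K'$ be as in Proposition~\ref{prop:size}. Assume that
\[
\abs{\nu(\widehat h)-h(1)}\le\eta\,e^{bR}\norm h_j
\]
for all $R\ge1$ and all bi-$K'$-invariant $h\in\cH_R$. If $\phi$ is piecewise Lipschitz, then
\[
\abs{\nu(\phi)-\mu(\phi)}\ll_{\phi,\Omega,b,j}\frac1{\log(1/\eta)}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\nu(\widehat{h^-})\le\nu(\phi)\le\nu(\widehat{h^+})$ and $h^-(1)\le\mu(\phi)\le h^+(1)$. This gives (1). In (2), Corollary~\ref{cor:rate} and Proposition~\ref{prop:size} bound the difference by a constant times $1/R+\eta e^{(b+1)C'R}$. We take $R=\max(1,c\log(1/\eta))$ with $c$ small.
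\end{proof}

Let $\Gamma\subset G$ be a cocompact lattice, and let $m_\Gamma(\pi)$ be the multiplicity of $\pi$ in $L^2(\Gamma\backslash G)$. Suppose that every non-trivial element of $\Gamma$ moves every point of $\cB$ by more than $CR$. By the trace formula, part (1) then applies to
\[
\nu_\Gamma=\vol(\Gamma\backslash G)^{-1}\sum_\pi m_\Gamma(\pi)\delta_\pi.
\]
Thus for piecewise Lipschitz $\phi$, the error in the limit multiplicity formula of \cite{DW78,Del86} is at most a constant times the inverse of the injectivity radius.

\subsection{A Weyl law for the whole unitary dual}

The next result uses the uniformity of Theorem~\ref{thm:main} in the spectral parameter. Its spherical analogue is in \cite{DKV79}.

\begin{theorem}
Let $G=G_\infty$ be non-trivial, and let $\Gamma\subset G$ be a torsion-free cocompact lattice. Let $A_T=\{\pi\in\Unit:\norm{\Lambda(\pi)}\le T\}$. As $T\to\infty$, we have $\mu(A_T)\asymp T^{D_G}$ and
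\[
\sum_{\pi\in A_T}m_\Gamma(\pi)=\vol(\Gamma\backslash G)\,\mu(A_T)+O_\Gamma(T^{D_G-1}).
\]
\end{theorem}

\begin{proof}
The order of $\mu(A_T)$ follows from \eqref{eq:density} and its converse. Corollary~\ref{cor:limit}(1) applies to $\nu_\Gamma$ and $\phi=\mathbf 1_{A_T}$, with a small fixed $R$ depending on $\Gamma$. Let $(y,1),(z,0)\in\cG(\phi)$. Then $\norm{\Lambda(t(y))}\le T$. By Lemma~\ref{lem:regular}, either $\norm{\Lambda(t(z))}>T$ or $t(z)\in\Xs$. In the second case, $\Lambda(t(z))$ is fixed by a non-trivial element of $W$, so it lies on a root hyperplane. Since $\Lambda$ is Lipschitz for $d$, we obtain, with $\Lambda=\Lambda(x)$,
\[
\omega(x)\ll_{\Gamma,N}\bigl(1+\bigl|\norm\Lambda-T\bigr|\bigr)^{-N}
+\bigl(1+\max(\norm\Lambda-T,0)\bigr)^{-N}\Bigl(1+\min_{\alpha\in\Phi^+}\abs{\pair{\Lambda,\alpha}}\Bigr)^{-N}.
\]
We take $N$ large and integrate over unit boxes, using \eqref{eq:density}. The first term is concentrated on $O(T^{r-1})$ boxes, each of measure $O(T^{\abs{\Phi^+}})$. The second is concentrated on $O(T^r)$ boxes, and it cancels one factor of the product in \eqref{eq:density}. Both contribute $O(T^{D_G-1})$.
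\end{proof}

\begin{thebibliography}{DKV79}

\bibitem[Art83]{Art83} J. Arthur, \emph{A Paley--Wiener theorem for real reductive groups}, Acta Math. 150 (1983).

\bibitem[BDK86]{BDK86} J. Bernstein, P. Deligne and D. Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986).

\bibitem[BW00]{BW00} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BM]{BM} F. Brumley and D. Mili\'cevi\'c, \emph{Counting cusp forms by analytic conductor}, arXiv:1805.00633.

\bibitem[CH]{CH} D. Ciubotaru and X. He, \emph{Cocenters of $p$-adic groups, III: Elliptic and rigid cocenters}, arXiv:1703.00378.

\bibitem[CD90]{CD90} L. Clozel and P. Delorme, \emph{Le th\'eor\`eme de Paley--Wiener invariant pour les groupes de Lie r\'eductifs. II}, Ann. Sci. \'Ecole Norm. Sup. (4) 23 (1990).

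\bibitem[DW78]{DW78} D. DeGeorge and N. Wallach, \emph{Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$}, Ann. of Math. 107 (1978).

\bibitem[Del86]{Del86} P. Delorme, \emph{Formules limites et formules asymptotiques pour les multiplicit\'es dans $L^2(G/\Gamma)$}, Duke Math. J. 53 (1986).

\bibitem[DKV79]{DKV79} J. Duistermaat, J. Kolk and V. Varadarajan, \emph{Spectra of compact locally symmetric manifolds of negative curvature}, Invent. Math. 52 (1979).

\bibitem[ElK26]{ElK26} Y. El Kaouni, \emph{Beurling--Selberg approximation on Riemannian manifolds and effective Sato--Tate equidistribution for moving families}, arXiv:2610.42022.

\bibitem[GK]{GK} K. Golubev and A. Kamber, \emph{On Sarnak's density conjecture and its applications}, arXiv:2004.00373.

\bibitem[HC76]{HC76} Harish-Chandra, \emph{Harmonic analysis on real reductive groups. III}, Ann. of Math. 104 (1976).

\bibitem[Hei04]{Hei04} V. Heiermann, \emph{D\'ecomposition spectrale et repr\'esentations sp\'eciales d'un groupe r\'eductif $p$-adique}, J. Inst. Math. Jussieu 3 (2004).

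\bibitem[HL17]{HL17} G. Henniart and B. Lemaire, \emph{Repr\'esentations des espaces tordus sur un groupe r\'eductif connexe $p$-adique}, Ast\'erisque 386 (2017).

\bibitem[Kaz86]{Kaz86} D. Kazhdan, \emph{Cuspidal geometry of $p$-adic groups}, J. Analyse Math. 47 (1986).

\bibitem[Kit]{Kit} M. Kitagawa, \emph{Family of $\mathcal D$-modules and representations with a boundedness property}, arXiv:2109.05556.

\bibitem[KO13]{KO13} T. Kobayashi and T. Oshima, \emph{Finite multiplicity theorems for induction and restriction}, Adv. Math. 248 (2013).

\bibitem[Lut26]{Lut26} C. Lutsko, \emph{Spherical density for real semisimple groups}, arXiv:2610.00298.

\bibitem[MS09]{MS09} M. R. Murty and K. Sinha, \emph{Effective equidistribution of eigenvalues of Hecke operators}, J. Number Theory 129 (2009).

\bibitem[NV21]{NV21} P. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021).

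\bibitem[Ren10]{Ren10} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Soc. Math. France, 2010.

\bibitem[Ros25]{Ros25} Z. Rosengarten, \emph{An Erd\H{o}s--Tur\'an inequality for compact simply connected semisimple Lie groups}, Unif. Distrib. Theory 20 (2025).

\bibitem[SX91]{SX91} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. 64 (1991).

\bibitem[Sau97]{Sau97} F. Sauvageot, \emph{Principe de densit\'e pour les groupes r\'eductifs}, Compositio Math. 108 (1997).

\bibitem[Sil80]{Sil80} A. Silberger, \emph{Special representations of reductive $p$-adic groups are not integrable}, Ann. of Math. 111 (1980).

\bibitem[Sil81]{Sil81} A. Silberger, \emph{Discrete series and classification for $p$-adic groups. I}, Amer. J. Math. 103 (1981).

\bibitem[Tak25]{Tak25} Y. Takanashi, \emph{A note on the Sauvageot density principle}, arXiv:2503.17958.

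\bibitem[Vaa85]{Vaa85} J. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985).

\bibitem[Vog81]{Vog81} D. Vogan, \emph{Representations of real reductive Lie groups}, Birkh\"auser, 1981.

\bibitem[Wal03]{Wal03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\end{thebibliography}

\end{document}
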